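\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[citecolor=blue,colorlinks=true,linkcolor=red]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ct}{\setminus}
\newcommand{\ch}{\mathcal{C}}
\newcommand{\loc}{\mathcal{L}}
\newcommand{\mat}{\mathsf{A}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem*{Th-non}{Theorem}
\newtheorem*{Prop-non}{Proposition}
\newtheorem*{Ex-non}{Example}
\newtheorem*{Note}{Note}

\title{Homotopies through stabilizing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

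\begin{document}

\begin{abstract}
Two vector fields stabilizing the same compact set are shown to be homotopic through stabilizing vector fields that have no further zeros in a fixed neighborhood and attract all of it except a null set of dimension at most three.
This strengthens a theorem of Kvalheim and answers a question of his.
The bound three is optimal in every ambient dimension $n\geq 5$.
An $h$-cobordism is the complete obstruction to having no exceptional set.
\end{abstract}

\maketitle

\section{Intrigue}\label{sec:intrigue}
For smooth vector fields, Theorems~\ref{th:main} and \ref{th:sharp} give the following.

\begin{Th-non}
Suppose a compact subset $A$ of an $n$-manifold is asymptotically stable for two smooth vector fields.
Then $A$ has a neighborhood $U$ such that the two are joined by a smooth path of vector fields, each of which renders $A$ asymptotically stable, has no zeros in $U\ct A$, and attracts to $A$ every point of $U$ outside a null set of dimension at most $3$.
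For each $n\geq 5$ the number $3$ cannot be lowered, even for hypersurfaces $A\subset \R^n$.
\end{Th-non}

Theorem~\ref{th:uniform} determines when the exceptional set can be made empty.
This is always possible for $n\leq 3$.
The best bound for $n=4$ is not determined here (section~\ref{sec:questions}).

\section{Introduction}\label{sec:introduction}
The necessary conditions of Brockett \cite{Bro83} and Coron \cite{Cor90} for feedback stabilizability of a point can be derived from one fact about dynamical systems: near an asymptotically stable equilibrium, the homotopy class of the vector field is forced \cite[sec.~52]{KZ84}.
\concept{Kvalheim's homotopy theorem} \cite[Thm~1]{Kva23} extends this fact to all compact sets.
It says that if $A$ is asymptotically stable for uniquely integrable $C^0$ vector fields $X$ and $Y$, then $X$ and $Y$ are homotopic through nowhere-zero vector fields on $U\ct A$ for some open $U\supset A$.

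The intermediate vector fields in that theorem need not stabilize $A$.
Kvalheim asked whether they can be chosen to do so, related this to a question of Conley \cite{Con78}, and suggested that the $s$-cobordism theorem should give sufficient conditions in dimensions at least six \cite[sec.~5]{Kva23}.
Later work treats the case that $A$ is a point.
Jongeneel and Schwan \cite{JS24} handled vector fields with convex Lyapunov functions, and Jongeneel \cite{Jon24} constructed stability-preserving homotopies of semiflows.
Kvalheim \cite{Kva25} proved that the space of globally asymptotically stable vector fields on $\R^n$ is path-connected and simply connected for $n\neq 4,5$, and that path-connectedness for $n=5$ would imply the smooth four-dimensional Poincar\'e conjecture.

Here the question is answered for every compact set and in every dimension.
The answer is ``yes'', even if the basins of attraction are required to contain \emph{almost every} point of $U$.
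It becomes ``no'' if they must contain \emph{every} point of some neighborhood of $A$, and the dimension of the set that must be given up is bounded sharply.
Unique integrability is not assumed.
That relaxation, also asked for in \cite{Kva23}, needs only a converse Lyapunov theorem for differential inclusions, which was used for a similar purpose by Jongeneel, Scolamiero, and Johansson \cite{JSJ26}.

The proofs draw on several earlier ideas.
The study of level sets of Lyapunov functions goes back to Wilson \cite{Wil67}.
The homotopy is built from Asimov's round handles \cite{Asi75} and a rescaling trick like the one in \cite[sec.~3.1]{Kva25}.
The lower bound rests on work of Rothaus \cite{Rot77}, who used degrees of word maps on compact Lie groups \cite{GR62} to show that certain Whitehead torsions of dihedral groups are not carried by relative $2$-complexes (see also \cite{Coh77,KP26}).
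His argument is extended here from $2$-complexes to the possibly wild sets of trapped orbits of a continuous vector field.

The results are stated in section~\ref{sec:results} and proved in sections~\ref{sec:proof-main}--\ref{sec:proof-sharp}.

\section{Results}\label{sec:results}
Throughout, $M$ is a $C^\infty$ $n$-manifold without boundary and $A\subset M$ is compact.
Vector fields are $C^0$ and need not be \concept{uniquely integrable} (have unique maximal integral curves).
A vector field $X$ \concept{stabilizes} $A$ if each neighborhood $O$ of $A$ contains another one from which all maximal forward integral curves exist for all positive time, stay in $O$, and converge to $A$.
The \concept{basin} $B_X$ consists of the points from which all maximal forward integral curves exist for all positive time and converge to $A$.
It is open.
A \concept{homotopy} $(Z_t)_{t\in[0,1]}$ of vector fields is jointly continuous on $[0,1]\times M$, and $\dim$ denotes covering dimension.

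\begin{Th}\label{th:main}
Let $X$, $Y$ be vector fields on $M$ stabilizing $A$, and let $U$ be the basin of $A$ for $X|_{B_Y}$.
There is a homotopy $(Z_t)$ of vector fields on $M$ from $X$ to $Y$ such that, for every $t$,
\begin{enumerate}
\item[(i)] $Z_t$ stabilizes $A$ and is nowhere zero on $U\ct A$;
\item[(ii)] the set $E_t\coloneqq U\ct B_{Z_t}$ is empty if $n\leq 3$, and in general is contained in finitely many stable manifolds of hyperbolic periodic orbits of $Z_t$, each of these manifolds having dimension at most $3$.
\end{enumerate}
If $X$, $Y$ are $C^r$ with $1\leq r\leq \infty$, so is the homotopy.
If $X$, $Y$ are uniquely integrable and leave $A$ invariant, the same holds for every $Z_t$.
\end{Th}

\begin{Note}
$U$ is the open set of \cite[Rem.~2]{Kva23}, so $U=M$ when $B_X=B_Y=M$.
Each $E_t$ is closed in $U$, has measure zero, and has Hausdorff and covering dimension at most $3$.
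The field $Z_t$ is $C^\infty$ whenever $E_t\neq\varnothing$.
\end{Note}

The sets $E_t$ are governed by the following invariant.
A \concept{trapping domain} for $X$ is a compact $n$-dimensional $C^\infty$ submanifold with boundary $D\subset B_X$ such that $A\subset \inte D$ and $X$ points strictly inward along $\partial D$.
Arbitrarily small ones exist.
Given trapping domains $D_X\subset \inte D_Y$ for $X$ and $Y$, define
$$W(X,Y)\coloneqq D_Y\ct \inte D_X.$$
By Lemma~\ref{lem:domains} below this is an \concept{$h$-cobordism} (the inclusions of $\partial D_Y$ and $\partial D_X$ are homotopy equivalences), and neither its diffeomorphism type nor its Whitehead torsion
$$\tau(X,Y)\coloneqq \tau(W(X,Y),\partial D_Y)\in \Wh(B_Y\ct A)\coloneqq \bigoplus_C \Wh(\pi_1 C)$$
depends on the choices.
Here $C$ ranges over the components of $B_Y\ct A$.
Standard properties of torsion are taken from \cite{Mil66,Coh73}.

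\begin{Th}\label{th:uniform}
For vector fields $X$, $Y$ stabilizing $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$, $Y$ are homotopic through vector fields that stabilize $A$ and whose basins contain a common neighborhood of $A$.
\item[(b)] $W(X,Y)$ is a product cobordism.
\item[(c)] Theorem~\ref{th:main} holds with $E_t=\varnothing$ for all $t$.
\end{enumerate}
If $n\geq 5$ and $Y$ is given, every $h$-cobordism on $\partial D_Y$ is $W(X,Y)$ for some $C^\infty$ vector field $X$ with $B_X=B_Y$.
If $n\geq 6$, then $X\mapsto \tau(X,Y)$ induces a bijection from the vector fields stabilizing $A$, modulo the relation (a), onto $\Wh(B_Y\ct A)$.
\end{Th}

\begin{Rem}
Let $(Z_t)$ be a homotopy through vector fields stabilizing $A$.
A small trapping domain for $Z_{t_0}$ is forward invariant for $Z_t$ when $t$ is near $t_0$.
It lies in $B_{Z_t}$ if $A$ is continued along the homotopy as an isolated invariant set in the sense of \cite{Con78}, or if the $Z_t$ are gradients without zeros in $U\ct A$.
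So in both situations (a) holds, and $W(X,Y)$ must be a product.
\end{Rem}

The lower bound uses a sign due to Rothaus.
Let $\pi$ be a group, $\rho\colon \pi\to \SO(3)$ a homomorphism, and $\epsilon\colon \Z\pi\to\Z$ the augmentation.
Applying these to the entries of an invertible matrix $\mat$ over $\Z\pi$ gives invertible real matrices $\rho(\mat)$, $\epsilon(\mat)$.
The formula
$$\sigma_\rho[\mat]\coloneqq \sign\big(\det\rho(\mat)\cdot\det\epsilon(\mat)\big)$$
is trivial on $\pm\pi$, so it defines a homomorphism $\sigma_\rho\colon \Wh(\pi)\to\{\pm1\}$.
When $\pi=\pi_1C$, it is applied to $\Wh(B_Y\ct A)$ by projecting to the summand of $C$.

\begin{Th}\label{th:sharp}
Let $(Z_t)$ be any homotopy from $X$ to $Y$ through vector fields stabilizing $A$, and let $O$ be any open neighborhood of $A$.
\begin{enumerate}
\item[(i)] If $\tau(X,Y)\neq 0$, then $\dim(O\ct B_{Z_t})\geq 2$ for some $t$.
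\item[(ii)] If $\sigma_\rho(\tau(X,Y))=-1$ for some $C$ and some $\rho\colon\pi_1C\to\SO(3)$, then $\dim(O\ct B_{Z_t})\geq 3$ for some $t$.
\end{enumerate}
For every $n\geq 5$ there are a closed connected $C^\infty$ hypersurface $A\subset\R^n$ and $C^\infty$ vector fields $X$, $Y$ on $\R^n$ stabilizing $A$, with $B_X=B_Y$, that satisfy the hypothesis of (ii).
\end{Th}

Thus the bound in Theorem~\ref{th:main} cannot be improved by shrinking $U$, by allowing zeros, or by allowing merely continuous homotopies.
The invariant also obstructs feedback stabilization in cases missed by the tests of \cite{Kva23}.

\begin{Ex-non}
Take $A$, $X$, $Y$ from the last sentence of Theorem~\ref{th:sharp} and a $C^\infty$ homotopy $(Z_t)$ from Theorem~\ref{th:main}.
Consider the control system
$$\dot x=Z_{(1-\cos\theta)/2}(x)+u\sin\theta,\qquad \dot\theta=0$$
on $\R^n\times S^1$, with $u\in\R^n$.
The feedback $u=0$ stabilizes $A$ in each slice $\R^n\times\{\theta\}$.
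On $(U\ct A)\times S^1$ its closed-loop vector field is homotopic through nowhere-zero vector fields to $Y\times 0$, which stabilizes $A\times S^1$.
So the homotopical and homological conditions of \cite{Kva23} hold.
Yet no continuous feedback stabilizes $A\times S^1$, since the closed-loop vector fields on the slices $0\leq\theta\leq\pi$ would form a homotopy as in Theorem~\ref{th:uniform}(a).
\end{Ex-non}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof-main}
A \concept{Lyapunov function} for $X$ on an open set $B\supset A$ is a proper $C^\infty$ function $V\colon B\to[0,\infty)$ with $V^{-1}(0)=A$ and $XV<0$ on $B\ct A$.
If one exists, then $X$ stabilizes $A$ and $B\subset B_X$.
Conversely, if $X$ stabilizes $A$, then $B_X$ is open and carries a Lyapunov function \cite{TP00}, \cite[Cor.~13]{MT11}.\footnote{The result of \cite{TP00} concerns open subsets of Euclidean space.
To apply it, embed $M$, identify a tubular neighborhood with the normal bundle, lift $X$ using a metric connection, and subtract the radial vector field of the fibers.}
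Its positive sublevel sets are trapping domains.

The following consequence of the Arzel\`a--Ascoli theorem will be called the \concept{limit principle}: if $X_j\to X$ uniformly on a compact set, then any sequence of integral curves of the $X_j$ in that set has a subsequence converging locally uniformly to an integral curve of $X$.

\begin{Lem}\label{lem:domains}
Let $X$, $Y$ stabilize $A$.
\begin{enumerate}
\item[(i)] If $D$ is a trapping domain for $X$, there is a diffeomorphism $B_X\ct A\approx\partial D\times\R$ taking $D\ct A$ to $\partial D\times(-\infty,0]$.
If $D'\subset\inte D$ is another trapping domain for $X$, then $D\ct\inte D'$ is a product cobordism.
\item[(ii)] $W(X,Y)$ is an $h$-cobordism whose inclusion in $B_Y\ct A$ is a homotopy equivalence.
Its diffeomorphism type and $\tau(X,Y)$ do not depend on $D_X$, $D_Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $V$ be a Lyapunov function for $X$ on $B_X$.
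Approximating and rescaling $X$ gives a $C^\infty$ vector field $\xi$ on $B_X\ct A$ that satisfies $\xi V=-V$ and points inward along $\partial D$ and $\partial D'$.
It is complete, and $V$ runs from $\infty$ to $0$ along each orbit.
So each orbit crosses $\partial D$ and then $\partial D'$, transversally and exactly once.
This proves (i).

For (ii), choose trapping domains $D_X'\subset D_Y'\subset D_X\subset D_Y$, each interior to the next.
In the sequence of inclusions
$$D_X'\ct A\to D_Y'\ct A\to D_X\ct A\to D_Y\ct A$$
both composites of two consecutive maps are homotopy equivalences by (i), so all three maps are.
Also by (i), $D_X\ct A$ deformation retracts onto $\partial D_X$, while $D_Y\ct A$ and $B_Y\ct A$ deformation retract onto both $\partial D_Y$ and $W(X,Y)$.
This gives the first claim.
Any two choices of domains can be compared with a third, smaller one, and by (i) this only adds and removes collars.
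\end{proof}

The next two lemmas deal with regularity.

\begin{Lem}\label{lem:flat}
Let $\zeta$ be a $C^\infty$ vector field on an open subset $O$ of a manifold, possibly with boundary, and let $\delta\colon O\to(0,\infty)$ be continuous.
There is a $C^\infty$ function $0<\lambda\leq\delta$ on $O$ such that $\lambda\zeta$, extended by zero, is $C^\infty$.
\end{Lem}

\begin{proof}
Let $(\varphi_j)$ be a locally finite $C^\infty$ partition of unity on $O$ with compact supports.
Set $\lambda\coloneqq\sum c_j\varphi_j$, with $c_j>0$ so small that $c_j\leq\delta$ on the support of $\varphi_j$ and $\sum c_j\varphi_j\zeta$ converges in the $C^\infty$ topology on the whole manifold.
\end{proof}

\begin{Lem}\label{lem:ends}
Let $V\colon B\to[0,\infty)$ be a Lyapunov function both for $X$ and for a $C^\infty$ vector field $X'$ on $M$ vanishing on $A$.
Then $X$, $X'$ are homotopic through vector fields having $V$ as a Lyapunov function.
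The homotopy is $C^r$ if $X$ is.
If $X$ is uniquely integrable and leaves $A$ invariant, so does every vector field in the homotopy.
\end{Lem}

\begin{proof}
The straight-line homotopy works except for the last claim when $X$ is only $C^0$.
In that case, invariance of $A$ gives levels $c_j\downarrow0$ such that no $X$-orbit passes from $\{V=c_j\}$ to $\{V=c_{j+1}\}$ in time $\leq1$.
The same is true for $sX$ with $s\in[0,1]$.
Fix a Riemannian metric.
By the limit principle on each compact set $\{c_{j+1}\leq V\leq c_j\}$, there is a continuous $\delta\colon M\ct A\to(0,\infty)$ such that the same is true for every vector field within $2\delta$ of some $sX$.
Shrink $\delta$ so that it tends to $0$ at $A$ and so that $dV$ is negative on all vectors within $\delta$ of $X|_{B\ct A}$.

Choose a $C^\infty$ family $\tilde X_t$ on $M\ct A$, for $t\in(0,1]$, with $|\tilde X_t-X|<t\delta$.
Extend it continuously by $X$ on $A$ and at $t=0$.
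By Lemma~\ref{lem:flat} there is a $C^\infty$ vector field $X''$ on $M$ that vanishes on $A$ and, off $A$, is a positive multiple of $X'$ of norm at most $\delta$.
Set $X_t\coloneqq(1-t)\tilde X_t+tX''$.
Then $V$ is a Lyapunov function for $X_t$, so no forward integral curve leaves $A$.
None reaches $A$ from outside in finite time, since $X_t$ is within $2\delta$ of $(1-t)X$.
For $t>0$ the field $X_t$ is $C^\infty$ off $A$ and equals $(1-t)X$ on $A$, so it is uniquely integrable.
Finish with the straight-line homotopy from $X''$ to $X'$.
\end{proof}

The number $3$ comes from the following lemma.

\begin{Lem}\label{lem:round}
Let $W$ be a compact $n$-dimensional $h$-cobordism from $\partial_+W$ to $\partial_-W$.
Then $W$ has a nowhere-zero $C^\infty$ vector field, inward along $\partial_+W$ and outward along $\partial_-W$, such that each forward orbit reaches $\partial_-W$ or converges to one of finitely many hyperbolic periodic orbits with stable manifolds of dimension at most $3$.
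If $W$ is a product, as it is when $n\leq3$, no periodic orbits are needed.
\end{Lem}

\begin{proof}
The product case is clear.
That $W$ is a product is elementary for $n\leq2$.
For $n=3$ it is a standard consequence \cite{Liv63}, \cite[Ch.~9--10]{Hem76} of the Poincar\'e conjecture, proved by Perelman (see \cite{MT07}).
So assume that $n\geq4$ and $W$ is connected.

By a theorem of Wall \cite[Thm~3]{Wal71}, if $(W,\partial_-W)$ is $j$-connected with $j\leq n-4$, then $W$ has a handle decomposition on $\partial_-W$ with no handles of index $\leq j$.
Take $j=n-4$, pass to the dual decomposition, and cancel its $0$-handles against $1$-handles.
Then $W$ is built on $\partial_+W$ from $c_i$ handles of index $i$ for $i=1,2,3$, attached in order of index.
Call these handles \emph{old}.
Since $\chi(W,\partial_+W)=0$, one has $c_2=c_1+c_3$.

The attaching spheres have positive codimension, so the old handles may be assumed to leave an open subset of $\partial_+W$ untouched.
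In disjoint balls of this subset introduce $c_1$ cancelling pairs of indices $(2,3)$ and $c_3$ cancelling pairs of indices $(1,2)$.
Now attach all handles two at a time, in this order:
\begin{enumerate}
\item each old $1$-handle with the $2$-handle of a $(2,3)$ pair;
\item each of the first $c_3$ old $2$-handles with the $1$-handle of a $(1,2)$ pair;
\item each of the other $c_1$ old $2$-handles with the $3$-handle of a $(2,3)$ pair;
\item each old $3$-handle with the $2$-handle of a $(1,2)$ pair.
\end{enumerate}
Each step attaches a $k$-handle and a $(k+1)$-handle, with $k\in\{1,2\}$, along disjoint subsets of the current outgoing boundary.
That boundary is always connected.
Indeed, only a $3$-handle can disconnect it, only a $1$-handle can reconnect it, all $1$-handles precede all $3$-handles, and $\partial_-W$ is connected.

Asimov's fundamental lemma \cite{Asi75} says that, for $1\leq k\leq n-2$, attaching a $k$-handle and a $(k+1)$-handle along disjoint subsets of a connected boundary gives the same manifold as attaching a \concept{round $k$-handle} $S^1\times D^k\times D^{n-k-1}$ along $S^1\times S^{k-1}\times D^{n-k-1}$.\footnote{A finger move makes the attaching sphere of the $(k+1)$-handle run over the $k$-handle in two parallel copies of its core.
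The two handles are then copies of $[0,1]\times D^k\times D^{n-k-1}$ glued along their ends.}
Hence $W$ is built from round $1$- and $2$-handles.
Equivalently, there is a $C^\infty$ function $f\colon W\to[0,1]$ with regular levels $f^{-1}(0)=\partial_+W$ and $f^{-1}(1)=\partial_-W$ whose critical set consists of finitely many circles, near each of which
$$f=\text{const}-|x|^2+|y|^2,\qquad(\theta,x,y)\in S^1\times\R^k\times\R^{n-k-1},\quad k\in\{1,2\}.$$
Take a vector field that strictly increases $f$ off these circles and equals $-x\partial_x+y\partial_y$ near them.
Add $\beta(x,y)\partial_\theta$, where $\beta$ is a bump function equal to $1$ near $0$.
The sum is nowhere zero and still strictly increases $f$ off the circles.
So each forward orbit reaches $\partial_-W$ or converges to a circle, which is a hyperbolic periodic orbit with $(k+1)$-dimensional stable manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
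Write $B\coloneqq B_Y$.
Let $V_X\colon U\to[0,\infty)$ and $V_Y\colon B\to[0,\infty)$ be Lyapunov functions for $X$ and $Y$.
Choose $C^\infty$ vector fields $\xi$ on $U\ct A$ and $\eta$ on $B\ct A$ with $\xi V_X=-V_X$ and $\eta V_Y=-V_Y$.
Both are complete.
After scaling $V_Y$, the domain $D_X\coloneqq\{V_X\leq1\}$ is interior to $D_Y\coloneqq\{V_Y\leq1\}$.

Apply Lemma~\ref{lem:round} to $W=D_Y\ct\inte D_X$ with $\partial_+W=\partial D_Y$.
The resulting vector field decreases $V_Y$ near $\partial D_Y$ and $V_X$ near $\partial D_X$.
Convex interpolation in thin collars therefore yields a nowhere-zero $C^\infty$ vector field $\zeta$ on $B\ct A$ with
$$\zeta=\xi\ \text{ on }D_X\ct A,\qquad\zeta=\eta\ \text{ on }B\ct\inte D_Y,$$
each of whose forward orbits converges to $A$ or to one of the periodic orbits of the lemma.

Next, the region $W$ is moved in toward $A$ and out toward the frontier of $U$.
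For $s\geq0$ let $h_s$ be the time-$s$ map of $\eta$.
For $s\leq0$ use the flow of $\xi$ to identify $U\ct A$ with $\partial D_X\times\R$, with second coordinate $r=\log V_X$ and $\xi=-\partial_r$.
Set $h_s(p,r)\coloneqq(p,\kappa_s(r))$, where $\kappa_s$ is a $C^\infty$ family of diffeomorphisms of $\R$ such that $\kappa_0$ is the identity, $\kappa_s(r)=r-s$ for $r\leq0$, and $\kappa_s(r)=r$ for $r\geq1-s$.
Extend $h_s$ by the identity to $B\ct A$.
The pushforwards $\zeta_s\coloneqq(h_s)_*\zeta$ satisfy
\begin{equation}\label{eq:limits}
\zeta_s=\xi\ \text{ on }\{0<V_X\leq e^{-s}\}\text{ if }s\leq0,\qquad
\zeta_s=\eta\ \text{ on }\{V_Y\geq e^{-s}\}\text{ if }s\geq0.
\end{equation}
Let $s\colon(0,1)\to\R$ be a nondecreasing $C^\infty$ surjection vanishing near $1/2$.
By \eqref{eq:limits} the family $\zeta_{s(t)}$, extended by $\xi$ at $t=0$ and by $\eta$ at $t=1$, is $C^\infty$ on
$$\big(\{0\}\times(U\ct A)\big)\cup\big((0,1]\times(B\ct A)\big),$$
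which is open in $[0,1]\times M$.
By Lemma~\ref{lem:flat}, a positive multiple of this family extends by zero to a $C^\infty$ homotopy $(Z'_t)$ on $M$.

Let $0<t<1$ and $s=s(t)$.
Near $A$, the map $h_s$ multiplies $V_X$ or $V_Y$ by a constant, so a sequence tends to $A$ if and only if its image does.
The sets $A\cup h_s(\{0<V_X\leq c\})$ with $0<c\leq1$ thus form a basis of compact neighborhoods of $A$.
Since $h_s$ carries the oriented orbits of $\zeta$ to those of $Z'_t$, these neighborhoods are forward invariant for $Z'_t$ and are attracted to $A$.
So $Z'_t$ stabilizes $A$.
For the same reason, every point of $B$ not attracted to $A$ lies in the $h_s$-image of the stable manifold of a periodic orbit of $\zeta$.
Hence $Z'_t$ satisfies (i) and (ii).

Finally, $V_X$ is a Lyapunov function for $X$ and $Z'_0$, and $V_Y$ is one for $Z'_1$ and $Y$.
Lemma~\ref{lem:ends} joins these pairs through vector fields satisfying (i) whose basins contain $U$.
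Concatenate the three homotopies, making each stationary near its endpoints.
\end{proof}

\section{Proof of Theorem~\ref{th:uniform}}\label{sec:proof-uniform}
The sum formula for torsion gives, for nested trapping domains $D_{X'}$, $D_X$, $D_Y$, each interior to the next,
\begin{equation}\label{eq:sum}
\tau(X',Y)=\tau(X,Y)+\tau(D_X\ct\inte D_{X'},\partial D_X).
\end{equation}
Here the Whitehead groups are identified by inclusions, using Lemma~\ref{lem:domains}.

\begin{proof}
If (b) holds, the preceding proof uses no periodic orbits and gives (c).
Clearly (c) implies (a).
Let $(Z_t)$ be as in (a).
A sufficiently small trapping domain for $Z_{t_0}$ lies in all the basins, so it is a trapping domain for $Z_t$ when $t$ is near $t_0$.
The diffeomorphism type of $W(Z_t,Y)$ is therefore locally constant in $t$.
Since $W(Y,Y)$ is a product, (b) follows.

Now let $n\geq5$ and let $W$ be an $h$-cobordism with $\partial_+W=\partial D_Y$.
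The weak $h$-cobordism theorem of Stallings \cite{Sta65} (see also \cite[sec.~3]{HJ18}) says that in these dimensions there are diffeomorphisms $W\ct\partial_\mp W\approx\partial_\pm W\times[0,\infty)$ relative to $\partial_\pm W$.
One of them identifies $D_Y\ct A$ with $W\ct\partial_-W$.
Let $D$ be the union of $A$ with the part of $D_Y\ct A$ lying in a closed collar of $\partial_-W$.
Then $D$ is a compact neighborhood of $A$ and $D_Y\ct\inte D\approx W$.
The other diffeomorphism gives $B_Y\ct\inte D\approx W\ct\partial_+W\approx\partial D\times[0,\infty)$.
Thus $B_Y\ct A\approx\partial D\times\R$, with $D\ct A=\{r\leq0\}$ in terms of the second coordinate $r$.
By Lemma~\ref{lem:flat}, a positive multiple of $-\partial_r$ extends by zero to a $C^\infty$ vector field $X$ on $M$.
It stabilizes $A$ with basin $B_Y$ and trapping domain $D$, so $W(X,Y)\approx W$.

For $n\geq6$, the $s$-cobordism theorem says that an $h$-cobordism is a product exactly when its torsion vanishes, and every torsion occurs \cite[secs.~10--11]{Mil66}.
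Together with \eqref{eq:sum} and the above, this gives the bijection.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:proof-sharp}
When $K\ct N$ has only cells of dimension at most $2$, the next lemma is Rothaus's obstruction \cite{Rot77}.
The dynamics will only supply a cohomological bound on dimension, so higher cells must be allowed.

\begin{Lem}\label{lem:rothaus}
Let $N\subset K$ be finite connected CW complexes whose inclusion is a homotopy equivalence.
Suppose $K=N\cup L$, where $L$ is a subcomplex and $N\cap L$ is the $1$-skeleton $\Gamma$ of $N$.
If $H^j(L,\Gamma;\loc)=0$ for all $j\geq3$ and all local systems $\loc$ on $L$, then $\sigma_\rho(\tau(K,N))=1$ for every $\rho\colon\pi_1N\to\SO(3)$.
\end{Lem}

\begin{proof}
Extend a maximal tree of $\Gamma$ to one of $K$ and collapse it.
This preserves the hypotheses and the torsion, so it may be assumed that $K$ has one vertex.
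Let $G\coloneqq\SO(3)$, and identify its adjoint representation $\mathfrak g$ with the standard one.
Let $\ch^j$ be the orthogonal sum of one copy of $\mathfrak g$ for each $j$-cell of $K\ct N$, and put $\ch'\coloneqq\ch^3\oplus\ch^5\oplus\cdots$.
Then $\ch^0=0$, and $\ch^{\rm odd}=\ch^1\oplus\ch'$ has the same dimension as $\ch^{\rm even}$.

Label the edges of $K\ct N$ by $x\in G^p$ and those of $\Gamma$ by $y\in G^q$.
The attaching words of the $2$-cells of $K\ct N$ give a tuple $r(x,y)$ of elements $r_j(x,y)\in G$.
Since $G$ is connected, there is a smooth path $y_s$, $s\in[0,1]$, from the labels of the trivial representation of $\pi_1N$ to those of $\rho$.
Each point of the compact set
$$R\coloneqq\{(s,x)\in[0,1]\times G^p\colon r(x,y_s)=1\}$$
defines a homomorphism $\pi_1L\to G$, and so a local system $\mathfrak g$ on $L$.
On a small open neighborhood $\Omega$ of $R$ put $v(s,x)\coloneqq\log r(x,y_s)\in\ch^2$.

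The group $\pi_2(L^{(2)},L^{(1)})$ is generated by translates of the $2$-cells.
So the attaching map of each $3$-cell gives an identity
\begin{equation}\label{eq:identity}
\prod_i w_i\,r_{j_i}^{\varepsilon_i}\,w_i^{-1}=1,\qquad\varepsilon_i=\pm1,
\end{equation}
in the free group on the edges, and the cellular boundary of that $3$-cell is $\sum_i\varepsilon_iw_ie_{j_i}$, where $e_j$ is the $2$-cell of $r_j$.
Lift all cellular boundary matrices of $(L,\Gamma)$ from $\Z\pi_1L$ to the group ring of this free group, using these expressions for the $3$-cells.
Evaluating in $\Ad(x,y_s)$ gives linear maps $d\colon\ch^j\to\ch^{j+1}$ depending smoothly on $(s,x)$, with adjoints $d^*$.
On $R$ they form the cochain complex of $(L,\Gamma)$ with coefficients in $\mathfrak g$, and $d\colon\ch^1\to\ch^2$, being given by Fox derivatives, is the $x$-derivative of $v$ in the right-invariant framing of $G^p$.
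On $\Omega$, \eqref{eq:identity} reads $\prod_i\exp(\varepsilon_i\Ad(w_i)v_{j_i})=1$, and Taylor expansion gives
\begin{equation}\label{eq:quadratic}
|dv|\leq c|v|^2
\end{equation}
for a constant $c$.
Here and below, $dv\in\ch^3$ is the image of $v$ under the linear map $d$.

Define
$$F\colon\Omega\times\ch'\to\ch^{\rm even},\qquad F(s,x,z)\coloneqq v(s,x)+(d+d^*)z.$$
The claim is that $F^{-1}(0)=R\times\{0\}$ when $\Omega$ is small.
At a point of $R$, suppose $w\in\ch^2$ and $z\in\ch'$ satisfy $dw=0$ and $w+dz+d^*z=0$.
The three summands are pairwise orthogonal, so all vanish.
Then $z$ is harmonic in degrees $\geq3$, so $z=0$ by hypothesis.
By compactness of $R$, after shrinking $\Omega$ there is $c'$ with
$$|w|+|z|\leq c'\big(|w+(d+d^*)z|+|dw|\big)$$
for all $w$, $z$ at all points of $\Omega$.
At a zero of $F$, this and \eqref{eq:quadratic} give $|v|+|z|\leq cc'|v|^2$.
Shrinking $\Omega$ until $cc'|v|<1$ proves the claim.

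Since $F^{-1}(0)$ is compact, the Brouwer degree of $F(s,\cdot,\cdot)$ at $0$, on its open domain in the oriented manifold $G^p\times\ch'$, is independent of $s$.
For $s\in\{0,1\}$ the zeros correspond to the extensions to $\pi_1K$ of a representation of $\pi_1N\cong\pi_1K$.
So there is exactly one zero.
There $(\ch,d)$ is the acyclic cochain complex of $(K,N)$, and the derivative of $F(s,\cdot,\cdot)$ is the isomorphism $d+d^*\colon\ch^{\rm odd}\to\ch^{\rm even}$.
Hence its determinant has the same sign for $s=0$ and $s=1$.

To identify this sign, put $\Delta\coloneqq dd^*+d^*d$.
The maps $d+d^*\Delta^{-\theta}$ with $\theta\in[0,1]$ are invertible, having squares $\Delta^{1-\theta}$, and $d^*\Delta^{-1}$ is a contraction of $(\ch,d)$.
The determinant of $d+\gamma\colon\ch^{\rm odd}\to\ch^{\rm even}$ is the same for all contractions $\gamma$.
Take $\gamma$ dual to a fixed contraction of the cellular chain complex of $(K,N)$ over $\Z\pi_1N$.
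The determinant is then $\det\rho(\mat)$ for $s=1$ and $(\det\epsilon(\mat))^3$ for $s=0$, for one matrix $\mat$ representing $\pm\tau(K,N)$.
These have the same sign, so $\sigma_\rho(\tau(K,N))=1$.
\end{proof}

Two facts of dimension theory will be used for a compact metric space $S$.
\begin{enumerate}
\item[(D1)] For $k\geq1$, one has $\dim S\leq k-1$ if and only if every continuous map $S\to\R^k$ is a uniform limit of maps missing $0$ \cite[Ch.~VI]{HW41}.
\item[(D2)] If $S$ lies in a finite simplicial complex and $\dim S\leq k$, then some neighborhood of $S$ has a continuous map $g$ to the $k$-skeleton such that $g(x)$ lies in every closed simplex containing $x$.
\end{enumerate}
For (D2), shrink the open stars of the vertices to open sets that still cover $S$ and of which no $k+2$ meet.
A subordinate partition of unity gives the barycentric coordinates of $g$.

\begin{Prop-non}
Let $D$ be a trapping domain for some vector field stabilizing $A$.
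Let $Z$ stabilize $A$, point strictly inward along $\partial D$, and have a trapping domain $D'\subset\inte D$.
Let $W$ be a component of $D\ct\inte D'$ and $N\coloneqq W\cap\partial D$.
Suppose $\dim(O\ct B_Z)\leq k$ for some open $O\supset D$.
If $k=1$, then $\tau(W,N)=0$.
If $k=2$, then $\sigma_\rho(\tau(W,N))=1$ for every $\rho\colon\pi_1N\to\SO(3)$.
\end{Prop-non}

\begin{proof}
The field $Z$ enters $W$ along $N$ and leaves it along the rest of $\partial W$, into $D'\subset B_Z$.
So the compact set $E\coloneqq W\ct B_Z$ consists of the points from which some forward integral curve stays in $W$ forever.
Put $E_0\coloneqq E\cap N$.

\emph{Step 1: $\dim E_0\leq k-1$.}
Choose an exterior collar $N\times[0,1]\subset O$ of $N=N\times\{0\}$ whose second coordinate $r$ satisfies $Zr<0$.
The integral curves of $\bar Z\coloneqq Z/(Zr)$ are those of $Z$ traversed backward.
Those starting in $E_0$ therefore lie in the compact set $\hat E\coloneqq(N\times[0,1])\ct B_Z$, and $\dim\hat E\leq k$.

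Let $f\colon E_0\to\R^k$ be continuous and $\varepsilon>0$.
Extend $f$ continuously to the collar.
Choose $\ell\in(0,1)$ so that $f$ varies by less than $\varepsilon$ along curves of duration $\leq\ell$ and speed $\leq\max|\bar Z|+1$.
By (D1) and the Tietze theorem, on a neighborhood of $\hat E$ in the collar there is a map $\Psi$ to $\R^{k+1}\ct\{0\}$ at distance less than $\min(\varepsilon,\ell/2)$ from $(f,r-\ell/2)$.
Let $\Phi$ be the flow of a $C^\infty$ approximation of $\bar Z$ with $r$-component $1$.
If the approximation is close enough, then by the limit principle
$$\Theta\colon E_0\times[0,\ell]\to\R^{k+1}\ct\{0\},\qquad\Theta(x,s)\coloneqq\Psi(\Phi^s(x))$$
is defined.
Its two components differ from those of $(f(x),s-\ell/2)$ by less than $2\varepsilon$ and $\ell/2$, respectively.
So, with $E_1\coloneqq\{x\in E_0\colon|f(x)|\geq2\varepsilon\}$, the straight-line homotopy between these two maps misses $0$ on $(E_1\times[0,\ell])\cup(E_0\times\{0,\ell\})$.

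Let $\alpha\in\check H^k(E_0,E_1;\Z)$ be the pullback by $f$ of a generator of $H^k(\R^k,\R^k\ct\{0\})$.
Since $\Theta$ misses $0$, the cross product of $\alpha$ with a generator of $H^1([0,\ell],\{0,\ell\})$ vanishes, and so $\alpha=0$.
By exactness, the class of $f/|f|\colon E_1\to S^{k-1}$ in $\check H^{k-1}(E_1;\Z)$ extends to $E_0$.
As $k-1\in\{0,1\}$, the map itself extends to $\nu\colon E_0\to S^{k-1}$.
Then $\max(|f|,2\varepsilon)\nu$ misses $0$ and is within $4\varepsilon$ of $f$.
Now apply (D1).

\emph{Step 2: a finite model for $E$.}
Triangulate $N$.
By Step~1 and (D2), there is a nonempty compact codimension-zero $C^\infty$ submanifold $Q\subset N$, with $E_0\subset\inte Q$, whose inclusion in $N$ is homotopic to a map $g$ into the $(k-1)$-skeleton.
Put $Q'\coloneqq N\ct\inte Q$.
By the limit principle, the integral curves of $Z$ in $W$ starting in $Q'$ have bounded duration and compact union.
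This union lies in $B_Z$, so it misses $E$.
Hence, in a fine triangulation of $W$, some subcomplex $P$ is a neighborhood of $E$ missing that union.
In particular $P\cap N\subset Q$.

Apply (D2) to $E$, and cut off the straight-line homotopy in each simplex.
This gives a homotopy from the identity of $W$ to a map $\kappa$ that sends an open neighborhood $P'\subset P$ of $E$ into the $2$-skeleton $P^{(2)}$.
The homotopy is stationary outside $P$ and preserves $P$ and $N$.

By the limit principle there is $s_0>0$ such that every integral curve $[0,s_0]\to W$ of $Z$ starts in $P'$.
By the same principle, a sufficiently close $C^\infty$ approximation $Z'$ of $Z$ also has this property, and its orbits starting in $Q'$ leave $W$ without meeting $P$.
It crosses $\partial W$ in the same directions as $Z$.
The orbits from $Q'$ thus sweep out a copy of $Q'\times[0,1]$.
Let $T$ be the complement in $W$ of the $Z'$-orbits starting in $N\ct Q$.
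It is a compact manifold with corners, with
$$P\subset T,\qquad T\cap N=Q,\qquad W=T\cup_{\partial Q\times[0,1]}(Q'\times[0,1]).$$

Let $\psi_s\colon T\to T$ follow $Z'$ backward for time $s$, stopping on arrival at $N$.
This is a homotopy of maps of the pair $(T,Q)$, continuous by transversality, and $\psi_{s_0}(T)\subset Q\cup P'$.
So the identity of $(T,Q)$ is homotopic to $\kappa\circ\psi_{s_0}$, which factors through the relative $2$-complex $(Q\cup P^{(2)},Q)$.
Hence
\begin{equation}\label{eq:vanish}
H^j(T,Q;\loc)=0\quad\text{for all $j\geq3$ and all local systems $\loc$ on $T$.}
\end{equation}

\emph{Step 3: the torsion.}
The product $Q'\times[0,1]$ collapses onto $(Q'\times\{0\})\cup(\partial Q\times[0,1])$, so $W$ collapses onto $N\cup_QT$.
Homotopic attaching maps give the same simple homotopy type relative to $N$ \cite[Ch.~II]{Coh73}.
So, after making $g$ cellular, $N$ is a deformation retract of $K\coloneqq N\cup_gT$ and $\tau(K,N)=\tau(W,N)$.

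If $k=1$, then $g$ can be taken constant because $N$ is connected.
Then $K=N\vee(T/Q)$ with $T/Q=K/N$ contractible, so the torsion vanishes.
If $k=2$, let $\Gamma$ be the $1$-skeleton of $N$ and $L\coloneqq\Gamma\cup_gT$.
By \eqref{eq:vanish} and excision, Lemma~\ref{lem:rothaus} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Suppose $\dim(O\ct B_{Z_t})\leq k$ for all $t$, where $k\in\{1,2\}$.
Given $t_0$, choose a trapping domain $D\subset O\cap\inte D_Y$ for $Z_{t_0}$.
For $t$ near $t_0$ the field $Z_t$ points inward along $\partial D$, so the proposition applies to $Z=Z_t$.
By \eqref{eq:sum}, the function $t\mapsto\tau(Z_t,Y)$ is locally constant if $k=1$, and $t\mapsto\sigma_\rho(\tau(Z_t,Y))$ is locally constant if $k=2$.
Since $\tau(Y,Y)=0$, this proves (i) and (ii).

For the examples, follow Rothaus in taking a dihedral group, here $\pi\coloneqq\langle a,b\mid a^5,b^2,(ab)^2\rangle$.
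The element $u\coloneqq1+b-ab$ is a unit of $\Z\pi$, because
$$u\,(1-b+ab)=a+a^{-1}-1,\qquad(a+a^{-1}-1)(a^2+a^{-2}-1)=1,$$
with commuting factors.
Let $\omega\coloneqq\cos 72^\circ+i\sin 72^\circ$, and let $\rho\colon\pi\to\SO(3)$ act on $\mathbb C\times\R$ by $a(z,x)=(\omega z,x)$ and $b(z,x)=(\bar z,-x)$.
Then $\rho(u)(z,x)=(z+(1-\omega)\bar z,x)$ has determinant $1-|1-\omega|^2<0$, while $\epsilon(u)=1$.
So $\sigma_\rho[u]=-1$.

Let $K$ be the wedge of $S^2$ and a finite $2$-dimensional polyhedron with fundamental group $\pi$.
Let $\varphi\colon K\to K$ be the identity on the second summand and represent $u\cdot[S^2]\in\pi_2K$ on the first.
It is a homotopy equivalence with torsion $[u]$.
Since $n\geq5$, general position gives a piecewise linear embedding $K\subset\R^n$.
Let $D$ be a smooth regular neighborhood of $K$ \cite{Hir62}.
Likewise $\varphi$ is homotopic in $\inte D$ to an embedding, with image $K'$ say.
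Let $D'\subset\inte D$ be a smooth regular neighborhood of $K'$.
Then $D'\to D$ is a homotopy equivalence with torsion $[u]$.

Put $W\coloneqq D\ct\inte D'$.
Since $K$ and $K'$ have codimension at least $3$, the spaces $\partial D\simeq D\ct K$, $\partial D'\simeq D'\ct K'$, and $W\simeq D\ct K'$ are connected, and their inclusions in $D$ are isomorphisms on $\pi_1$.
By excision in the universal cover, $\partial D'\to W$ is a homotopy equivalence with torsion $[u]$.
By duality \cite[sec.~10]{Mil66}, $W$ is an $h$-cobordism and $\tau(W,\partial D)=\pm[u]$, since $W$ is orientable and $u$ is fixed by the involution inverting group elements.

Finally, set $A\coloneqq\partial D$.
Let $Y$ be a $C^\infty$ vector field on $\R^n$ equal to $-r\partial_r$ on a tubular neighborhood $D_Y=A\times[-1,1]$.
Place $W$ on one component of $\partial D_Y$ and a product on the other.
Theorem~\ref{th:uniform} realizes this $h$-cobordism as $W(X,Y)$ with $B_X=B_Y$, and $\sigma_\rho(\tau(X,Y))=-1$.
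\end{proof}

\section{Questions}\label{sec:questions}
What is the best bound in Theorem~\ref{th:main} when $n=4$?
By Mazur's argument \cite{Maz59}, every smooth $3$-sphere in $\R^4$ bounds a trapping domain for a vector field stabilizing a point.
So if the sets $E_t$ could always be made empty, Theorem~\ref{th:uniform} would imply the smooth Schoenflies conjecture.

For $n\geq6$ and $\tau(X,Y)\neq0$, the least possible value of $\max_t\dim E_t$ is $2$ or $3$.
Which torsions, if any, allow the value $2$?
This is a dynamical counterpart of computing Cohen's dimension of a torsion \cite{Coh77}.

Is there a version of Theorem~\ref{th:main} for $j$-parameter families, with a bound on the dimension of the exceptional sets depending only on $j$?

\end{document}
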